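\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\oA}{\mathcal{A}}
\newcommand{\oN}{\mathcal{N}}
\newcommand{\oK}{\mathcal{K}}
\newcommand{\oL}{\mathcal{L}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\oU}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Length}{\mathrm{Length}}
\newcommand{\dist}{\mathrm{dist}}

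\title{Boundary poles and the shapes of Nevanlinna currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short common proof of two theorems of Wu and Xie. The first says
that the concentric discs of one entire curve in a complex torus generate all
Nevanlinna/Ahlfors currents up to cohomology. The second says that one entire
curve in the product of $\CP^1$ with an elliptic curve generates such currents
of every shape in Siu's decomposition, with prescribed fibers and coefficients.
Both come from one observation. A disc in $\C^n$ with simple poles on its
boundary is asymptotic to finitely many affine lines, and its image in a torus
generates the sum of the currents carried by these lines. Baire's theorem then
shows that a generic entire curve generates all such sums.
\end{abstract}

\maketitle

\section{\bf Introduction}

Nevanlinna currents entered complex hyperbolicity through McQuillan's
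work~\cite{McQuillan} on the Green--Griffiths conjecture. Their unintegrated
counterparts, Ahlfors currents, underlie Duval's quantitative form of Brody's
lemma~\cite{Duval08}. Both record the limiting distribution of the area of large
holomorphic discs. This note is about how many of them can come from a single
entire curve.

We begin with the definitions. Let $X$ be a compact complex manifold with a
Hermitian form $\omega$, and let $F$ be a nonconstant holomorphic map into $X$,
defined near the closed disc $\overline\D_R=\{|z|\leqslant R\}$. Define two
positive currents of mass $1$ by their values on smooth $(1,1)$-forms $\phi$:
\[
\lp\oA_{F,R},\phi\rp:=\frac{\int_{\D_R}F^*\phi}{\int_{\D_R}F^*\omega},
\qquad
\lp\oN_{F,R},\phi\rp:=
\frac{\int_0^R\frac{\dd t}{t}\int_{\D_t}F^*\phi}
     {\int_0^R\frac{\dd t}{t}\int_{\D_t}F^*\omega}.
\]
The corresponding length-area ratios are
\[
\delta^{\oA}_{F,R}:=\frac{\Length_\omega F(\partial\D_R)}{\Area_\omega F(\D_R)},
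\qquad
\delta^{\oN}_{F,R}:=
\frac{\int_0^R\Length_\omega F(\partial\D_t)\,\frac{\dd t}{t}}
     {\int_0^R\Area_\omega F(\D_t)\,\frac{\dd t}{t}},
\]
where lengths and areas are counted with multiplicity. An \emph{Ahlfors current}
is a weak limit of currents $\oA_{F_j,R_j}$ with $\delta^{\oA}_{F_j,R_j}\to0$.
A \emph{Nevanlinna current} is a weak limit of currents $\oN_{F_j,R_j}$ with
$\delta^{\oN}_{F_j,R_j}\to0$. Both are closed, by Stokes' formula.

We treat the two notions together. The positive currents of bidimension $(1,1)$
and mass $1$ form a compact metrizable space in the weak topology. Fix a distance
on it, and for $T$ in this space put
\[
\Delta(F,R;T):=\dist(\oA_{F,R},T)+\dist(\oN_{F,R},T)
+\delta^{\oA}_{F,R}+\delta^{\oN}_{F,R}.
\]
We say that an entire curve $F:\C\to X$ \emph{generates} $T$ if
$\Delta(F,R_j;T)\to0$ for some radii $R_j\nearrow\infty$. Thus the same
concentric discs exhibit $T$ as an Ahlfors current and as a Nevanlinna current.

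\smallskip

Huynh and Xie~\cite{HX} discovered that one entire curve can produce
non-cohomologous currents. Sibony then asked whether one entire curve in a torus
or a projective space can produce all Ahlfors currents. Xie~\cite{Xie} obtained
this with discs of varying centers. For concentric discs, Wu and Xie proved the
following, where the torus carries its flat Hermitian form.

\begin{mainthm}[\cite{WX}]\label{thm-class}
Every complex torus $\T$ contains an entire curve $F$ with the following
property: for each Nevanlinna or Ahlfors current $S$ on $\T$, the curve $F$
generates a current cohomologous to $S$.
\end{mainthm}

Their second theorem concerns Siu's decomposition~\cite{Siu} of a current into a
singular part, which is a countable positive combination of irreducible curves,
and a diffuse part, which charges no curve. For Nevanlinna/Ahlfors currents on a
projective manifold these curves are rational or elliptic, by
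Duval~\cite{Duval06}. The \emph{shape} of the current consists of the number of
elliptic components, the number of rational components (each in
$\mathbb Z_{\geqslant0}\cup\{\infty\}$), and whether the diffuse part vanishes.
Yau and Zhou asked whether these numbers obey any restriction;
see~\cite{WX}.

Let $E=\C/\Gamma$ be an elliptic curve, with Euclidean area form $\omega_E$ and
area $\varrho$. Let $\pi_1,\pi_2$ be the projections of $X:=\CP^1\times E$ onto
its factors. Equip $X$ with
$\omega_X:=\pi_1^*\omega_{\rm FS}+\pi_2^*\omega_E$, where
$\int_{\CP^1}\omega_{\rm FS}=1$.

\begin{mainthm}[\cite{WX}]\label{thm-shape}
There is an entire curve $F:\C\to X$ with the following property. Let
$\{x_j\}_{j\in J}\subset\CP^1$ and $\{y_k\}_{k\in K}\subset E$ be countable
families of distinct points, possibly finite or empty. Let $\alpha_j,\beta_k>0$
satisfy $s:=\varrho\sum_j\alpha_j+\sum_k\beta_k\leqslant1$. Then $F$ generates
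\begin{equation}\label{target}
T=\sum_{j\in J}\alpha_j\,[\{x_j\}\times E]
+\sum_{k\in K}\beta_k\,[\CP^1\times\{y_k\}]
+\frac{1-s}{\varrho}\,\pi_2^*\omega_E .
\end{equation}
In particular, $F$ generates currents of every shape that a nonzero current can
have.
\end{mainthm}

In~\cite{WX} these theorems are obtained by two separate inductions, which
develop a method of~\cite{Xie}. Each step combines Runge approximation with high
powers of peak functions, and requires estimates for both kinds of currents.
Later, Chen, Forn{\ae}ss and Xie~\cite{CFX} showed that the concentric discs of
one entire curve yield all Ahlfors currents, not merely their classes, on any
compact manifold with the Runge property on discs. They note that their
construction also recovers the known results on Siu's decompositions of Ahlfors
currents. It is an induction using Mergelyan approximation of manifold-valued
maps and conformal maps of dumbbell domains. Their theorem does not cover
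Nevanlinna currents, and we do not reprove it.

Our proof uses simple poles on the unit circle. The function $1/(1-z)$ maps
$\D_t$ bijectively onto a round disc whose radius tends to infinity as
$t\nearrow1$. So a map to $\C^n$ with simple poles on the circle sends $\D_t$, up
to a negligible error, onto large round discs in its asymptotic lines, where
everything can be computed. The computation is valid for \emph{all} $t$ near
$1$, so the Nevanlinna case follows from the Ahlfors case by integration. Poles
with prescribed asymptotes can be added to any entire map while hardly changing
it on a smaller disc, and Baire's theorem does the rest. The outcome is one
statement about tori, Theorem~\ref{thm-generic}, of which
Theorems~\ref{thm-class} and~\ref{thm-shape} are quick consequences.

Several ingredients are borrowed. The linear algebra in the proof of
Theorem~\ref{thm-class} is that of~\cite{WX}. The passage from elliptic to
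rational curves by the Weierstrass function appears in~\cite{Xie,WX}. Baire's
theorem is the standard source of universal functions~\cite{GE}. Simple poles at
boundary points were used for a different purpose, the embedding of bordered
Riemann surfaces in $\C^2$, by Wold and by Forstneri\v c--Wold;
see~\cite{FW}. No result of these papers is used in our proofs.

\medskip\noindent
\textbf{Notation:} We write $\D:=\D_1$, and $\dd A$ for Lebesgue measure on $\C$.
The constants implicit in $\lesssim$ and $O(\cdot)$ may depend on the map and the
test form under discussion, but not on the point $z$ or the radius $t$.

\section{\bf Generic entire curves in complex tori}

Let $\Pi:\C^n\to\T=\C^n/\Lambda$ be the projection, and let
$\omega=\frac i2\sum_k\dd z_k\wedge\dd\bar z_k$. We identify functions and forms
on $\T$ with periodic ones on $\C^n$. For a map $f$ into $\C^n$ we write
$\Delta(f,R;T)$ for $\Delta(\Pi\circ f,R;T)$. Given a smooth $(1,1)$-form
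$\phi=\frac i2\sum\phi_{kl}\,\dd z_k\wedge\dd\bar z_l$ on $\T$, put
\[
\phi(x;v):=\sum_{k,l}\phi_{kl}(x)\,v_k\bar v_l,
\qquad\text{so that}\qquad f^*\phi=\phi(f;f')\,\dd A
\]
for holomorphic $f$.

For $v\in\C^n$, the closure $H_v$ of $\Pi(\C v)$ is a compact subgroup of $\T$.
Let $\mu_v$ be its Haar probability measure. To $p,v\in\C^n$ we attach the
\emph{linear current}
\[
\lp\oL_{p,v},\phi\rp:=\int_{H_v}\phi(p+x;v)\,\dd\mu_v(x).
\]
It is positive, has mass $|v|^2$, and satisfies $\oL_{p,cv}=|c|^2\oL_{p,v}$ for
$c\in\C$. The following form of the Kronecker--Weyl theorem explains the
definition.

\begin{lemma}\label{lem-line}
Let $B_\nu\subset\C$ be round discs, with arbitrary centers, whose radii tend to
infinity. Then the mean value of $w\mapsto\phi(p+wv;v)$ over $B_\nu$ tends to
$\lp\oL_{p,v},\phi\rp$.
\end{lemma}

\begin{proof}
Push forward the normalized area measure of $B_\nu$ by $w\mapsto\Pi(wv)$. A fixed
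translation changes $B_\nu$ by a proportion of its area that tends to $0$. Hence
every weak limit of these probability measures on $H_v$ is invariant under
$\Pi(\C v)$, and so under its closure $H_v$. It is therefore $\mu_v$.
\end{proof}

Let $\oK$ be the closed convex hull of the linear currents of mass $1$.
Equivalently, $\oK$ is the closure of the set of finite sums
\begin{equation}\label{finite-sum}
T=\sum_{j=1}^m\oL_{p_j,v_j},\qquad\sum_{j=1}^m|v_j|^2=1.
\end{equation}
Let $\oO$ be the Fr\'echet space of holomorphic maps $\C\to\C^n$.

\begin{theorem}\label{thm-generic}
For every $f$ in a dense $G_\delta$ subset of $\oO$, the entire curve
$\Pi\circ f$ generates all the currents in $\oK$.
\end{theorem}

Given $T$ as in~\eqref{finite-sum}, let $\zeta_1,\dots,\zeta_m$ be the $m$-th
roots of unity. Parametrize the lines $p_j+\C v_j$ by
\[
\ell_j(z):=p_j+u_j(z)\,v_j,\qquad u_j(z):=\frac1{1-z/\zeta_j}.
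\]
Call a map $f$ into $\C^n$ \emph{adapted} to these lines if it is holomorphic on
a neighborhood of $\overline\D$ with the points $\zeta_j$ removed, and each
$f-\ell_j$ extends holomorphically across $\zeta_j$ with value $0$ there. The
next proposition contains all the estimates we need. Its proof is at the end of
this section.

\begin{proposition}\label{prop-poles}
If $f$ is adapted, then $\Delta(f,R;T)\to0$ as $R\nearrow1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-generic}]
For $T$ as in~\eqref{finite-sum} and an integer $k\geqslant1$, let
\[
\oU(T,k):=\{h\in\oO\text{ nonconstant}:\ \Delta(h,R;T)<1/k\text{ for some }R>k\}.
\]
For fixed $R$, the quantity $\Delta(h,R;T)$ is continuous in the nonconstant map
$h$ for the $\mathcal C^1(\overline\D_R)$ topology. Indeed, the Nevanlinna
integrals are integrals over $\D_R$ with the integrable weights $\log(R/|z|)$ and
$1/|z|$. Hence $\oU(T,k)$ is open.

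We claim that it is dense. We must approximate a given $g\in\oO$ on a given disc
$\D_\rho$, with $\rho\geqslant k$, by an element of $\oU(T,k)$. Since $\Delta$ is
invariant under dilations of the source, we may rescale $\D_\rho$ to $\D_{1/2}$.
It then suffices, given $\epsilon>0$, to find $h\in\oO$ and $R>1/2$ with
\begin{equation}\label{goal}
\sup_{\D_{1/2}}|h-g|<\epsilon,\qquad\Delta(h,R;T)<1/k.
\end{equation}
By Lagrange interpolation there is a polynomial map $P$ with
\[
P(\zeta_j)=p_j-g(\zeta_j)-\sum_{l\ne j}u_l(\zeta_j)\,v_l
\qquad(1\leqslant j\leqslant m).
\]
Put $Q:=P+\sum_ju_jv_j$, so that $g+Q$ is adapted. For an integer $N\geqslant1$,
the map $(1-z^{mN})^2Q$ vanishes at every $\zeta_j$. Hence
\[
f:=g+Q-(1-z^{mN})^2\,Q=g+z^{mN}(2-z^{mN})\,Q
\]
is adapted too. Fix $N$ so large that $\sup_{\D_{1/2}}|f-g|<\epsilon$. By
Proposition~\ref{prop-poles}, there is $R\in(1/2,1)$ with $\Delta(f,R;T)<1/k$.
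The Taylor polynomials of $f$ converge to $f$ in $\mathcal C^1(\overline\D_R)$,
so one of them satisfies~\eqref{goal}. This proves the claim.

Now take a sequence $\{T_i\}$ of sums~\eqref{finite-sum} that is dense in $\oK$.
By Baire's theorem, $\bigcap_{i,k}\oU(T_i,k)$ is a dense $G_\delta$ in $\oO$. Let
$f$ belong to it and let $T\in\oK$. For each $k$, choose $i$ with
$\dist(T_i,T)<1/k$, and then $R_k>k$ with $\Delta(f,R_k;T_i)<1/k$. We get
$\Delta(f,R_k;T)<3/k$, and a subsequence of $\{R_k\}$ increases to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
Take $F=\Pi\circ f$ from Theorem~\ref{thm-generic}. Since $S$ is positive of mass
$1$, the matrix $M_{kl}:=\lp S,\frac i2\dd z_k\wedge\dd\bar z_l\rp$ is Hermitian
and positive semidefinite, with trace $1$. The columns $v_1,\dots,v_n$ of its
Hermitian square root satisfy
\[
M_{kl}=\sum_jv_{j,k}\,\bar v_{j,l},\qquad\sum_j|v_j|^2=1.
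\]
Thus $T:=\sum_j\oL_{0,v_j}$ lies in $\oK$ and agrees with $S$ on all forms with
constant coefficients. It is generated by $F$, and in particular it is closed.
Every de Rham class of a torus contains a form with constant coefficients, so
$T$ and $S$ are cohomologous by Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-poles}]
For $0<t<1$, the M\"obius map $u_j$ sends $\D_t$ bijectively onto the round disc
with diameter $[\frac1{1+t},\frac1{1-t}]$. Its radius and its area are
\[
r(t):=\frac t{1-t^2},\qquad a(t):=\pi r(t)^2.
\]
Note that $|u_j'(z)|=|z-\zeta_j|^{-2}\geqslant1/4$ on $\D$, and that
$f-\sum_ju_jv_j$ is holomorphic near $\overline\D$. Hence
$|f'|\lesssim\sum_j|u_j'|$ on $\D$, which gives
\begin{equation}\label{length}
\Length_\omega f(\partial\D_t)\lesssim r(t)=o(a(t))\qquad(t\nearrow1).
\end{equation}

Next fix a smooth $(1,1)$-form $\phi$ on $\T$. Its coefficients are bounded and
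Lipschitz on $\C^n$. Near $\zeta_j$ we have $f-\ell_j=O(|z-\zeta_j|)$ and
$f'-\ell_j'=O(1)$, so
\[
|\phi(f;f')-\phi(\ell_j;\ell_j')|
\lesssim|f-\ell_j|\,|\ell_j'|^2+|f'-\ell_j'|\,(|f'|+|\ell_j'|)
\lesssim|z-\zeta_j|^{-3}.
\]
Each $\ell_j'$ is bounded on $\D$ away from $\zeta_j$, and $f'$ is bounded on
$\D$ away from all these points. Therefore, on the whole of $\D$,
\[
\Big|\phi(f;f')-\sum_j\phi(\ell_j;\ell_j')\Big|\lesssim\sum_j|z-\zeta_j|^{-3}.
\]
As $\D_t\subset\{|z-\zeta_j|>1-t\}$, the integral of the right side over $\D_t$
is at most $2\pi m/(1-t)=o(a(t))$. The substitutions $w=u_j(z)$ and
Lemma~\ref{lem-line} now give, as $t\nearrow1$,
\begin{equation}\label{area}
\int_{\D_t}f^*\phi
=\sum_j\int_{u_j(\D_t)}\phi(p_j+wv_j;v_j)\,\dd A(w)+o(a(t))
=\big(\lp T,\phi\rp+o(1)\big)\,a(t).
\end{equation}
For $\phi=\omega$ this says that $\Area_\omega f(\D_t)\sim a(t)$. So
\eqref{length} and~\eqref{area} show that $\delta^{\oA}_{f,R}\to0$ and
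$\oA_{f,R}\to T$ as $R\nearrow1$.

Finally, the left sides of~\eqref{length} and~\eqref{area} are continuous on
$[0,1)$ and are $O(t)$ near $0$, while
\[
b(R):=\int_0^Ra(t)\,\frac{\dd t}t=\frac{\pi R^2}{2(1-R^2)}\longrightarrow\infty
\qquad(R\nearrow1).
\]
Integrating~\eqref{length} and~\eqref{area} against $\dd t/t$ thus gives
\[
\int_0^R\Length_\omega f(\partial\D_t)\,\frac{\dd t}t=o(b(R)),\qquad
\int_0^R\frac{\dd t}t\int_{\D_t}f^*\phi=\big(\lp T,\phi\rp+o(1)\big)\,b(R).
\]
Hence $\delta^{\oN}_{f,R}\to0$ and $\oN_{f,R}\to T$ as well.
\end{proof}

\section{\bf Entire curves in $\CP^1\times E$ with currents of every shape}

We apply Theorem~\ref{thm-generic} to the torus $\T=E\times E$. The fibers of its
two projections are linear currents up to the factor $\varrho$:
\begin{equation}\label{fibers}
\oL_{(x,y),(0,1)}=\varrho^{-1}[\{x\}\times E],\qquad
\oL_{(x,y),(1,0)}=\varrho^{-1}[E\times\{y\}].
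\end{equation}
The Weierstrass function $\wp:E\to\CP^1$ has degree $2$. So the holomorphic map
$q:=\wp\times\mathrm{id}:\T\to X$ satisfies
\[
q_*[\{x\}\times E]=[\{\wp(x)\}\times E],\qquad
q_*[E\times\{y\}]=2\,[\CP^1\times\{y\}].
\]

\begin{proof}[Proof of Theorem~\ref{thm-shape}]
Let $G:\C\to\T$ generate all of $\oK$, and set $F:=q\circ G$. Given $T$ as
in~\eqref{target}, choose $\tilde x_j\in\wp^{-1}(x_j)$ and put
\[
\widetilde T:=\sum_{j\in J}\alpha_j\,[\{\tilde x_j\}\times E]
+\frac12\sum_{k\in K}\beta_k\,[E\times\{y_k\}]
+\frac{1-s}{2\varrho}\int_{y\in E}[E\times\{y\}]\,\omega_E(y).
\]
Then $q_*\widetilde T=T$, because
$\int_{y\in E}[\CP^1\times\{y\}]\,\omega_E(y)=\pi_2^*\omega_E$ by Fubini's
theorem. Let $c\in(0,\infty)$ be the mass of $\widetilde T$. The current
$\widetilde T/c$ is an average of the currents~\eqref{fibers} with respect to a
probability measure, so it lies in the closed convex set $\oK$. Hence
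$\Delta(G,R_\nu;\widetilde T/c)\to0$ for some radii $R_\nu\nearrow\infty$.

For every smooth $(1,1)$-form $\phi$ on $X$ we obtain
\[
\frac{\int_{\D_{R_\nu}}F^*\phi}{\Area_\omega G(\D_{R_\nu})}
=\lp\oA_{G,R_\nu},q^*\phi\rp\longrightarrow\frac{\lp T,\phi\rp}c .
\]
For $\phi=\omega_X$ the limit is $1/c>0$, since $T$ has mass $1$. Taking the
quotient of the two limits gives $\oA_{F,R_\nu}\to T$. Moreover $q$ is Lipschitz,
so $\delta^{\oA}_{F,R_\nu}\lesssim\delta^{\oA}_{G,R_\nu}\to0$. The same argument
with $\oN$ in place of $\oA$ gives $\oN_{F,R_\nu}\to T$ and
$\delta^{\oN}_{F,R_\nu}\to0$. Thus $F$ generates $T$.

The last term of~\eqref{target} is a smooth form, so it is the diffuse part of
$T$. The singular part has exactly $|J|$ elliptic and $|K|$ rational components.
For any $|J|,|K|\in\mathbb Z_{\geqslant0}\cup\{\infty\}$ we can choose the
coefficients with $s<1$, and then the diffuse part is nontrivial. Unless
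$J=K=\emptyset$ we can also choose them with $s=1$, and then it vanishes. The
only shape left out is that of the zero current.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFX}
Y.~Chen, J.~E.~Forn{\ae}ss and S.-Y.~Xie,
\emph{Generating all Ahlfors currents by a single entire curve},
arXiv:2511.12473.

\bibitem{Duval06}
J.~Duval, \emph{Singularit\'es des courants d'Ahlfors},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{39} (2006), 527--533.

\bibitem{Duval08}
J.~Duval, \emph{Sur le lemme de Brody},
Invent. Math. \textbf{173} (2008), 305--314.

\bibitem{FW}
F.~Forstneri\v c and E.~F.~Wold, \emph{Bordered Riemann surfaces in $\C^2$},
J. Math. Pures Appl. \textbf{91} (2009), 100--114.

\bibitem{GE}
K.-G.~Grosse-Erdmann, \emph{Universal families and hypercyclic operators},
Bull. Amer. Math. Soc. \textbf{36} (1999), 345--381.

\bibitem{HX}
D.~T.~Huynh and S.-Y.~Xie, \emph{On Ahlfors currents},
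J. Math. Pures Appl. \textbf{156} (2021), 307--327.

\bibitem{McQuillan}
M.~McQuillan, \emph{Diophantine approximations and foliations},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{87} (1998), 121--174.

\bibitem{Siu}
Y.-T.~Siu, \emph{Analyticity of sets associated to Lelong numbers and the
extension of closed positive currents},
Invent. Math. \textbf{27} (1974), 53--156.

\bibitem{WX}
H.~Wu and S.-Y.~Xie,
\emph{Entire curves generating all shapes of Nevanlinna currents},
arXiv:2311.10667.

\bibitem{Xie}
S.-Y.~Xie, \emph{Entire curves producing distinct Nevanlinna currents},
arXiv:2309.04690.

\end{thebibliography}

\end{document}
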